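# Harmonic measure of Lévy processes with a Gaussian part: a sharp criterion for arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lévy process with a Gaussian part can leave a domain by a jump or continuously through the boundary. We determine when the continuous exit distributions of two such processes are mutually absolutely continuous in every domain of $\mathbb R^d$. This happens if and only if their normalized truncated covariance matrices satisfy a square Dini condition. In particular, for $\Delta+\Delta^{\alpha/2}$ the continuous exit distribution has the same null sets as classical harmonic measure, with no assumption on the boundary. The proof rests on a total variation estimate that is uniform over all open sets of given volume.

## 1. Introduction

Let $\mathcal L_d$ be the class of Lévy processes $X$ in $\mathbb R^d$ with generator
$$
L_Xf=Q:D^2f+b\cdot\nabla f+\int\big(f(\cdot+h)-f-\mathbf 1_{|h|\le1}\,h\cdot\nabla f\big)\,\nu(dh),
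$$
where $Q$ is positive definite. The drift $b$ and the Lévy measure $\nu$ are arbitrary. For an open set $D$, let $\tau=\tau_D=\inf\{t\ge0:X_t\notin D\}$. For $x\in D$ put
$$
\mu_x^{X,D}(E)=\mathbb P_x(\tau<\infty,\ X_\tau\in E),\qquad
\omega_x^{X,D}(E)=\mathbb P_x(\tau<\infty,\ X_{\tau-}=X_\tau\in E).
$$
Thus $\mu$ is the exit law, and $\omega$ is its continuous part, which lives on $\partial D$. For Brownian motion both equal classical harmonic measure. A *domain* is a connected open set.

We study the following problem: *do the jumps change the null sets of $\omega$?*

### Previous results

Park [P] proved that, for a class of subordinate Brownian motions with Gaussian components, $\omega$ is mutually absolutely continuous with surface measure in bounded $C^{1,1}$ open sets. To my knowledge this is the best previous result, and the problem was open even for $\Delta+\Delta^{\alpha/2}$ in general Lipschitz domains.

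The $C^{1,1}$ theory rests on the boundary Harnack principle and on Green function estimates such as those of Chen, Kim, Song and Vondraček [CKSV]. These tools do not extend in the same form:

- Chen and Wang [CW] showed that the scale invariant boundary Harnack principle fails in narrow cones.
- Liang and Zhang [LZ] showed that positive solutions vanishing on a Lipschitz graph are comparable to harmonic functions when the slope is below $1/\sqrt{d-1}$, and that this threshold is sharp.
- Wang [W] obtained two-sided Dirichlet heat kernel estimates in Lipschitz sets, and showed that the usual factorization can fail.

For the purely nonlocal operator $\Delta^{\alpha/2}$, Colombo, Fernández-Real and Ros-Oton [CFR] recently proved a Dahlberg theorem in Lipschitz domains. There the exit law lives on the exterior of the domain.

### New results

Define
$$
\Sigma_X(r)=Q+\frac12\int_{|h|\le r}hh^{\mathsf T}\,\nu(dh),\qquad [S]=\frac{S}{\operatorname{tr}S},\qquad
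\mathcal I(X,Y)=\int_0^1\big|[\Sigma_X(r)]-[\Sigma_Y(r)]\big|^2\,\frac{dr}{r}.
$$

**Theorem 1.** *Let $X,Y\in\mathcal L_d$.*

*(a) If $\mathcal I(X,Y)<\infty$, then $\omega_x^{X,D}$ and $\omega_y^{Y,D}$ are mutually absolutely continuous for every domain $D$ and all $x,y\in D$.*

*(b) If $\mathcal I(X,Y)=\infty$, then there is a domain $D$ such that $\omega_x^{X,D}$ and $\omega_y^{Y,D}$ are nonzero and mutually singular for all $x,y\in D$.*

Part (a) comes from a quantitative estimate. Put $\varepsilon(X)=|b|+\int(1\wedge|h|^2)\,\nu(dh)$, and let $\|\cdot\|$ denote total variation.

**Theorem 2.** *Let $X,Y\in\mathcal L_d$ both have $Q=\mathrm{Id}$. For every open set $D$ with $|D|\le1$,*
$$
\sup_{x\in D}\big\|\mu_x^{X,D}-\mu_x^{Y,D}\big\|\le C_d\big(\varepsilon(X)+\varepsilon(Y)+\mathcal I(X,Y)^{1/2}\big).
$$

By scaling, the exit laws of $\Delta+a^\alpha\Delta^{\alpha/2}$ and $\Delta$ therefore differ by at most $C_{d,\alpha}\,a^\alpha|D|^{(2-\alpha)/d}$, for every open set of finite volume and every starting point.

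**Corollary 3.** *Let $X\in\mathcal L_d$ have $Q=\mathrm{Id}$. Suppose that $\nu$ is rotation invariant, or that*
$$\int_{|h|\le1}|h|^2\sqrt{\log(1/|h|)}\,\nu(dh)<\infty.$$
*Then in every domain, $\omega_x^{X,D}$ has the same null sets as classical harmonic measure.*

Indeed, let $Y$ be Brownian motion. In the first case $\mathcal I=0$, and in the second $\mathcal I<\infty$ by Minkowski's inequality.

Every theorem about the null sets of harmonic measure now applies to these processes. For bounded domains and $d\ge2$ we obtain, for example:

- In a Lipschitz domain, $\omega$ is mutually absolutely continuous with surface measure (Dahlberg [D]).
- In a simply connected planar domain, $\omega$ vanishes on sets of Hausdorff dimension less than one (Makarov [M]).
- In any planar domain, $\omega$ is carried by a set of dimension at most one (Jones and Wolff [JW]).
- In any domain, $\omega$ is carried by a set of dimension at most $d-c_d$, where $c_d>0$ (Bourgain [B]).

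Jumps alone can also destroy absolute continuity. Let $d\ge2$ and $p>0$. Add to one coordinate of Brownian motion an independent jump process with Lévy density $|s|^{-3}(\log\frac1{|s|})^{-1-p}$ on $|s|<\frac12$. By Theorem 1, the null sets are unchanged in all domains if and only if $p>\frac12$.

Theorem 1(a) is qualitative: we do not claim pointwise or reverse Hölder bounds for the densities.

### Method

The view of the jumps as a weak perturbation at small scales comes from [CKSV]. That paper proves estimates uniformly in the strength of the jumps, and uses the fact that magnifying space weakens the jumps. It compares two processes by integrating the difference of their generators against Green functions and absorbing the error. In the plane it works with capacitary measures.

Parts of our proof resemble these steps, but an arbitrary domain gives no pointwise boundary estimates. We use only that a Green potential $\varphi$ is nonnegative and that $L_Y^*\varphi$ is a finite measure. From this we write $(L_X^*-L_Y^*)\varphi$ as a small measure plus a drift term $\operatorname{div}(\varphi U)$, with $U$ small in $L^2(\varphi\,dx)$.

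Square Dini conditions for second order elliptic operators go back to Fabes, Jerison and Kenig [FJK]. The end of the proof of (b) uses Kakutani's Hellinger argument [K].

## 2. Preliminaries

Let $X\in\mathcal L_d$ have generator $L$ and exponent $\psi$, so that $Le^{i\xi\cdot x}=-\psi(\xi)e^{i\xi\cdot x}$. Then $\operatorname{Re}\psi\ge c|\xi|^2$ and $|\psi|\le C(1+|\xi|^2)$. Hence $L:H^1\to H^{-1}$ is bounded and $\langle w,-Lw\rangle\ge c\|\nabla w\|_2^2$. The adjoint $L^*$ generates the dual process $-X$. We regard $H_0^1(D)$ as the closure of $C_c^\infty(D)$ in $H^1(\mathbb R^d)$.

Because of the Gaussian part, $X_t$ has a density bounded by $Ct^{-d/2}$. In particular $\sup_x\mathbb E_x\tau_D<\infty$ when $|D|<\infty$. Dynkin's formula, applied to a bump function, gives
$$
\mathbb P_x(\tau_{B(x,\rho)}\le t)\le Ct/\rho^2\qquad(\rho\le1).\tag{2.1}
$$
The expected number of jumps landing in $E$ is $\int_0^\infty\!\int\mathbb P_x(X_s+h\in E)\,\nu(dh)\,ds$. Therefore
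$$
\mu_x^{X,D}(E)=\omega_x^{X,D}(E)\quad\text{if }|E|=0.\tag{2.2}
$$
An *exhaustion* of $D$ is a sequence of open sets $D_n\Subset D_{n+1}$ with union $D$. By quasi-left-continuity, almost surely
$$
\tau_{D_n}\uparrow\tau_D,\qquad X_{\tau_{D_n}}\to X_{\tau_D}\ \text{ on }\{\tau_D<\infty\}.\tag{2.3}
$$

For $k\ge0$ set
$$
\eta_k(X)=2^{-k}|b|+4^{-k}\nu(|h|>1)+\int_{|h|\le1}|h|^2\min\{2^k|h|,(2^k|h|)^{-1}\}\,\nu(dh).
$$
Then
$$
\sum_k\eta_k(X)\le C\varepsilon(X),\qquad |\Sigma_X(r)-\Sigma_X(2^{-k})|\le C\eta_k(X)\quad(2^{-k-1}\le r\le2^{-k}).\tag{2.4}
$$
For a pair of processes we write $\eta_k=\eta_k(X)+\eta_k(Y)$.

Fix a smooth radial function $\chi$ equal to $1$ on $|\xi|\le1$ and to $0$ on $|\xi|\ge2$. Let $\Pi_k$ be the Fourier multiplier $\chi(2^{-k}\xi)$ for $k\ge0$, and put $\Pi_{-1}=0$.

**Lemma 4.** *The functions $x\mapsto\omega_x^{X,D}(E)$ and $x\mapsto\int f\,d\mu_x^{X,D}$, for bounded Borel $f$, are continuous in $D$. If $D$ is connected, the null sets of $\omega_x^{X,D}$ do not depend on $x$.*

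*Proof.* Let $u$ be one of these functions, extended by zero. The Markov property gives $|u(x)-\mathbb E_xu(X_t)|\le C\,\mathbb P_x(\tau_D\le t)$. By (2.1), this tends to zero locally uniformly in $D$ as $t\to0$. Since $X_t$ has a density, $\mathbb E_xu(X_t)$ is continuous in $x$. So $u$ is continuous in $D$.

Now let $u(x)=\omega_x^{X,D}(E)=0$ and $y\in B(x,\rho)\subset D$. Then $\mathbb E_x[u(X_t);t<\tau_D]=0$ for all $t$. Fix $\epsilon>0$. For small $t$, the non-Gaussian part of $X$ stays within $\epsilon$ of zero up to time $t$ with positive probability. Independently, the Gaussian part stays within $\epsilon$ of the linear path from $x$ to $y$ with positive probability. So $u$ has zeros arbitrarily close to $y$, and $u(y)=0$. The zero set of $u$ is thus open and closed in $D$. ∎

The next fact is standard in the theory of Dirichlet forms. We include a proof because $D$ is arbitrary.

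**Lemma 5.** *Let $q>0$, or let $q=0$ and $D$ be bounded. For bounded $F\in L^2$, the function*
$$G_D^qF(x)=\mathbb E_x\int_0^\tau e^{-qt}F(X_t)\,dt$$
*is the unique $w\in H_0^1(D)$ with $(q-L)w=F$ in $D$.*

*Proof.* Let $q>0$. Take an exhaustion, let $V$ be the indicator of $\mathbb R^d\setminus\overline{D_n}$, and put
$$
w_{n,j}(x)=\mathbb E_x\int_0^\infty e^{-qt-j\int_0^tV(X_s)ds}F(X_t)\,dt.
$$
By the Feynman–Kac formula, $w_{n,j}=(q-L)^{-1}(F-jVw_{n,j})$. Testing the equation with $w_{n,j}$ bounds its $H^1$ norm uniformly in $n$ and $j$.

As $j\to\infty$, right continuity of the paths gives $w_{n,j}\to w_n=\mathbb E_\cdot\int_0^{T_n}e^{-qt}F(X_t)\,dt$, where $T_n$ is the exit time from $\overline{D_n}$. The function $w_n$ vanishes off $\overline{D_n}$, so it lies in $H_0^1(D)$. It solves the equation in $D_n$. By (2.3), $w_n\to G_D^qF$ pointwise, and hence weakly in $H^1$.

For bounded $D$ we may let $q\downarrow0$, using the Poincaré inequality. Uniqueness follows from coercivity. ∎

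For $f\in C_c^\infty(\mathbb R^d)$, Dynkin's formula shows that $v(x)=\mathbb E_x[e^{-q\tau}f(X_\tau)]$ equals $f+G_D^q(L-q)f$. Thus
$$
v-f\in H_0^1(D),\qquad(q-L)v=0\ \text{ in }D.\tag{2.5}
$$
Lemma 5 also shows that $G_D^q$ is adjoint to the corresponding operator $\widehat G_D^q$ of the dual process.

**Lemma 6.** *If $\mathcal I(X,Y)<\infty$, then $\mathcal I(TX,TY)<\infty$ for every invertible linear map $T$. If $\mathcal I(X,Y)=\infty$, then $d\ge2$ and $\mathcal I(TX,TY)=\infty$ for some coordinate projection $T:\mathbb R^d\to\mathbb R^2$.*

*Proof.* For a linear surjection $T$, Fubini's theorem gives
$$
\int_0^1\big|\Sigma_{TX}(r)-T\Sigma_X(r)T^{\mathsf T}\big|\frac{dr}r
\le C\int|Th|^2\Big|\log\frac{1\wedge|h|}{1\wedge|Th|}\Big|\,\nu(dh)\le C\int(1\wedge|h|^2)\,\nu(dh).
$$
The difference on the left is bounded, so it also lies in $L^2(dr/r)$. We may therefore replace $\Sigma_{TX}$ by $T\Sigma_XT^{\mathsf T}$, and likewise for $Y$.

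All the matrices involved lie in a compact set of positive definite matrices. On such a set, $[TST^{\mathsf T}]$ is a Lipschitz function of $[S]$. For $d\ge2$, $[S]$ is in turn a Lipschitz function of its normalized $2\times2$ principal submatrices, since these give the ratios $S_{jj}/S_{ii}$ and $S_{ij}/S_{ii}$. For $d=1$ we have $\mathcal I=0$. ∎

## 3. The uniform estimate

In this section both processes have $Q=\mathrm{Id}$, and constants depend only on $d$. Put
$$\delta=\varepsilon(X)+\varepsilon(Y)+\mathcal I(X,Y)^{1/2}.$$
We assume $\delta\le1$, since Theorem 2 is trivial otherwise.

**Proposition 7.** *Let $0\le\varphi\in H^1\cap L^\infty$ satisfy $\|\varphi\|_1\le2$. Suppose that $\theta=L_Y^*\varphi$ is a signed measure with $\|\theta\|\le2$. Then for every compactly supported $w\in H^1\cap L^\infty$,*
$$
|\langle\varphi,(L_X-L_Y)w\rangle|\le C\delta\Big(\|w\|_\infty+\Big(\int\varphi|\nabla w|^2\Big)^{1/2}\Big).
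$$

*Proof.* We may assume $\varphi\ne0$. Put $\varphi_k=(\Pi_k-\Pi_{k-1})\varphi$.

**Step 1: regularity in $L^1$.** The density of $Y_t-Y_0$ is $p_t=\gamma_t*\pi_t$, where $\gamma_t$ is the Gaussian density with covariance $2t\,\mathrm{Id}$ and $\pi_t$ is a probability measure. Since $p_t*\varphi-\varphi=\int_0^tp_s*\theta\,ds$,
$$
\|p_t*\varphi-\varphi\|_1\le2t.\tag{3.1}
$$
For $k\ge1$, the spectrum of $\varphi_k$ lies in $2^{k-1}\le|\xi|\le2^{k+1}$. The multiplier $e^{-s|\xi|^2}$, smoothly cut off to a fixed annulus, has a kernel whose $L^1$ norm tends to zero as $s\to\infty$. So for $t=s4^{-k}$, with $s=s(d)$ large,
$$\|p_t*\varphi_k\|_1\le\|\gamma_t*\varphi_k\|_1\le\tfrac12\|\varphi_k\|_1.$$
With (3.1) this gives $\|\varphi_k\|_1\le2\|p_t*\varphi_k-\varphi_k\|_1\le C4^{-k}$. The bound $\|\varphi_0\|_1\le C$ is clear. By Bernstein's inequality,
$$
\|D^m\varphi_k\|_1\le C2^{(m-2)k}\qquad(0\le m\le5).\tag{3.2}
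$$
Summing geometric series, we get
$$
\|D^m(\varphi-\Pi_k\varphi)\|_1\le C2^{(m-2)k}\ \ (m=0,1),\qquad
\|D^m\Pi_k\varphi\|_1\le C2^{(m-2)k}\ \ (m=3,4,5).\tag{3.3}
$$

**Step 2: a positive approximation.** Let $\zeta(x)=c_1\exp(-\sqrt{1+c_2|x|^2})$, with constants chosen so that $\zeta$ is a probability density with covariance $2\,\mathrm{Id}$. Then $|\nabla\zeta|+|D^2\zeta|\le C\zeta$. With $t=4^{-k}$ and $\zeta_k=2^{kd}\zeta(2^k\cdot)$, define
$$
\Phi_k=\zeta_k*\pi_t*\varphi>0,\qquad U_k=\nabla\log\Phi_k.
$$
Because $\varphi\ge0$,
$$
|U_k|\le C2^k,\qquad|\nabla U_k|\le C4^k.\tag{3.4}
$$
We have
$$
\Phi_k-\Pi_k\varphi=\zeta_k*\pi_t*(\varphi-\Pi_k\varphi)+(\zeta_k-\gamma_t)*\pi_t*\Pi_k\varphi+\Pi_k(p_t*\varphi-\varphi).
$$
For $m=0,1,2$, the derivatives of order $m$ of each term have $L^1$ norm at most $C2^{(m-2)k}$:

- For the first term, differentiate $\zeta_k$ and use (3.3).
- For the second, $\zeta_k-\gamma_t$ has vanishing moments up to order two. Taylor's formula gives the bound $C8^{-k}\|D^{m+3}\Pi_k\varphi\|_1$, and (3.3) applies.
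- For the third, use (3.1) and Bernstein's inequality.

Now put
$$
R_k=\nabla\Pi_k\varphi-\varphi U_k=\nabla(\Pi_k\varphi-\Phi_k)+(\Phi_k-\varphi)U_k.
$$
These bounds, with (3.3) and (3.4), give
$$
\|R_k\|_1\le C2^{-k},\qquad\|\nabla R_k\|_1\le C.\tag{3.5}
$$
Set $U_{-1}=R_{-1}=0$ and $V_k=U_k-U_{k-1}$. Then
$$
\nabla\varphi_k=\varphi V_k+R_k-R_{k-1}.\tag{3.6}
$$
Hence $\|\varphi V_k\|_1\le C2^{-k}$, while $|V_j|\le C2^j$. This yields the almost orthogonality estimate
$$
\int\varphi\,|V_j|\,|V_k|\le C2^{-|j-k|}.\tag{3.7}
$$

**Step 3: comparison of the generators.** For $Z\in\{X,Y\}$,
$$
\|L_Z^*\varphi_k-\Sigma_Z(2^{-k}):D^2\varphi_k\|_1\le C\eta_k.\tag{3.8}
$$
This follows from (3.2). A jump with $|h|\le2^{-k}$ leaves a Taylor remainder of norm at most $C2^k|h|^3$. A jump with $2^{-k}<|h|\le1$ contributes at most $C2^{-k}|h|$, and a larger jump at most $C4^{-k}$. The drift contributes at most $C2^{-k}|b|$.

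Let
$$
c_k=\frac{\operatorname{tr}\Sigma_X(2^{-k})}{\operatorname{tr}\Sigma_Y(2^{-k})},\qquad A_k=\Sigma_X(2^{-k})-c_k\Sigma_Y(2^{-k}).
$$
Then $c_k\to1$ and $A_k\to0$. By (2.4) and the definition of $\mathcal I$,
$$
\sum_k\big(|c_k-c_{k+1}|+|A_k-A_{k+1}|\big)\le C\delta,\qquad\sum_k|A_k|^2\le C\delta^2.\tag{3.9}
$$
By (3.8), up to an error of $L^1$ norm at most $C\eta_k$,
$$
(L_X^*-L_Y^*)\varphi_k=\operatorname{div}(A_k\nabla\varphi_k)+(c_k-1)(\Pi_k-\Pi_{k-1})\theta.
$$
Sum over $k\le n$ and insert (3.6). By summation by parts, (3.5) and (3.9), the two sums
$$
\sum_{k\le n}(c_k-1)(\Pi_k-\Pi_{k-1})\theta,\qquad\sum_{k\le n}\operatorname{div}\big(A_k(R_k-R_{k-1})\big)
$$
have $L^1$ norm at most $C\delta$. Therefore
$$
(L_X^*-L_Y^*)\Pi_n\varphi=\operatorname{div}(\varphi U^{(n)})+r_n,\qquad U^{(n)}=\sum_{k\le n}A_kV_k,\qquad\|r_n\|_1\le C\delta.
$$
By (3.7) and (3.9), $\int\varphi|U^{(n)}|^2\le C\delta^2$.

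Pair this identity with $w\in C_c^\infty$, apply the Cauchy–Schwarz inequality, and let $n\to\infty$. General $w$ follows by mollification, since $\varphi$ is bounded. ∎

**Proof of Theorem 2.** By (2.3) we may assume that $D$ is bounded. For $Y$ and for its dual,
$$\mathbb P_x(\tau>1)\le(4\pi)^{-d/2}|D|\le\tfrac12,$$
so $\mathbb E_x\tau\le2$.

Take $0\le g\in C_c^\infty(D)$ with $\int g=1$. Let $\varphi=\widehat G_D^0g$ be its Green potential for the dual of $Y$. Then $\varphi\in H_0^1(D)$ is bounded and nonnegative. Duality and Dynkin's formula give
$$
\|\varphi\|_1=\int g(x)\,\mathbb E_x\tau\,dx\le2,\qquad L_Y^*\varphi=\int g(x)\,\mu_x^{Y,D}\,dx-g.
$$
So Proposition 7 applies. Moreover,
$$
\langle\varphi,-L_Yw\rangle=\int gw\qquad(w\in H_0^1(D)).\tag{3.10}
$$

Let $f\in C_c^\infty(\mathbb R^d)$ with $|f|\le1$. Put $v=\mathbb E_\cdot f(X_\tau)$, $u=\mathbb E_\cdot f(Y_\tau)$ and $\tilde u=\mathbb E_\cdot f^2(Y_\tau)$. By (2.5) and (3.10),
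$$
\int g(v-u)=\langle\varphi,(L_X-L_Y)v\rangle.\tag{3.11}
$$

We next bound the finite quantity $\mathcal E=\int\varphi|\nabla v|^2$. For $w\in C_c^\infty$ we have pointwise
$$L_X(w^2)\ge2wL_Xw+2|\nabla w|^2.$$
Integrate this against $\varphi$, and let $w$ run through mollifications of $v$. Then $w\to v$, $w^2\to v^2$ and $\varphi w\to\varphi v$ in $H^1$. Since $\varphi v\in H_0^1(D)$, we have $\langle\varphi v,L_Xv\rangle=0$. Thus
$$2\mathcal E\le\langle\varphi,L_X(v^2)\rangle.$$
Also $v^2-\tilde u\in H_0^1(D)$, so (2.5) and (3.10) give
$$\langle\varphi,L_Y(v^2)\rangle=\int g(\tilde u-v^2)\le1.$$
Proposition 7 with $w=v^2$ now yields $2\mathcal E\le1+C(1+2\sqrt{\mathcal E})$. Hence $\mathcal E\le C$.

Applying Proposition 7 to (3.11), we obtain $|\int g(v-u)|\le C\delta$. Since $g$ is arbitrary and $u,v$ are continuous in $D$, we have $|v-u|\le C\delta$ in $D$. Take the supremum over $f$. ∎

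## 4. Absolute continuity

For $E\subset\partial D$ and open $V\subset D$, note that $\omega_x^{X,V}(E)\le\omega_x^{X,D}(E)$ for $x\in V$.

**Lemma 8.** *Let $X\in\mathcal L_d$, let $E\subset\partial D$ be Borel with $\omega_x^{X,D}(E)>0$, and let $r>0$. Then there are a bounded open set $V\subset D$ with $|V|\le r^d$ and points $x_n\in V$, converging to a point of $E$, such that $\omega_{x_n}^{X,V}(E)\to1$.*

*Proof.* Cover $\mathbb R^d$ by countably many open balls of volume at most $r^d$. A path that exits continuously through $E$ stays in one of these balls during $[s,\tau_D]$, for some rational $s<\tau_D$. By the Markov property there are a ball $B$ and a point $y\in V=D\cap B$ with $\omega_y^{X,V}(E)>0$.

Let $\tau_n$ be the exit times of an exhaustion of $V$. By (2.3), the event $A$ of a continuous exit from $V$ through $E$ equals, almost surely,
$$\{X_{\tau_n}\in V\text{ for all }n,\ \lim X_{\tau_n}\in E\}.$$
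So $A\in\bigvee_n\mathcal F_{\tau_n}$. By the strong Markov property and Lévy's zero-one law, almost surely on $A$,
$$\omega_{X_{\tau_n}}^{X,V}(E)=\mathbb P_y(A\mid\mathcal F_{\tau_n})\to1.$$
Take $x_n=X_{\tau_n}$ along one such path. ∎

The next lemma handles boundaries of positive volume. It extends Øksendal's theorem [Ø] that planar harmonic measure is singular to area.

**Lemma 9.** *There is a Borel set $N\subset\partial D$ with $|N|=0$ that carries $\omega_x^{X,D}$ for all $X\in\mathcal L_d$ and $x\in D$.*

*Proof.* Let $N$ be the set of $z\in\partial D$ with $\limsup_{\rho\to0}\rho^{-d}|D\cap B(z,\rho)|>0$. It is null by the Lebesgue density theorem.

Suppose that $\omega_x^{X,D}(\partial D\setminus N)>0$. By Egorov's theorem there is a compact set $E\subset\partial D$ of positive $\omega_x^{X,D}$ measure on which the density ratio tends to zero uniformly. Take $x_n$ from Lemma 8, and put $\rho_n=\operatorname{dist}(x_n,E)$ and $B_n=B(x_n,\rho_n)$. Then $\rho_n\to0$ and $|D\cap B_n|=o(\rho_n^d)$.

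A path must leave $B_n$ to reach $E$. So for fixed $s>0$, (2.1) and the density bound give
$$
\omega_{x_n}^{X,D}(E)\le\mathbb P_{x_n}(\tau_{B_n}\le s\rho_n^2)+\mathbb P_{x_n}(X_{s\rho_n^2}\in D\cap B_n)\le Cs+o(1).
$$
For small $s$ this contradicts Lemma 8. ∎

**Proof of Theorem 1(a).** Finiteness of $\mathcal I$ forces $[Q_X]=[Q_Y]$. A linear time change affects neither $\omega$ nor $[\Sigma]$. By Lemma 6 we may therefore assume $Q_X=Q_Y=\mathrm{Id}$.

For $r<1$ let $X_t^{(r)}=r^{-1}X_{r^2t}$. Then $\Sigma_{X^{(r)}}(s)=\Sigma_X(rs)$, and by dominated convergence
$$
\varepsilon(X^{(r)})=r\Big|b-\int_{r<|h|\le1}h\,\nu(dh)\Big|+\int(r^2\wedge|h|^2)\,\nu(dh)\longrightarrow0\qquad(r\to0).
$$
The same holds for $Y$, and $\mathcal I(X^{(r)},Y^{(r)})\to0$. By Theorem 2 there is $r>0$ such that
$$
\|\mu_z^{X,V}-\mu_z^{Y,V}\|\le\tfrac12\qquad\text{for all open }V\text{ with }|V|\le r^d\text{ and all }z\in V.\tag{4.1}
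$$

Suppose that $\omega_x^{X,D}(E)>0$. By Lemma 9 we may shrink $E$ so that $E\subset\partial D$ and $|E|=0$. Lemma 8 gives $V$ and $z\in V$ with $\mu_z^{X,V}(E)>\frac34$. By (2.2) and (4.1),
$$
\omega_z^{Y,D}(E)\ge\omega_z^{Y,V}(E)=\mu_z^{Y,V}(E)>\tfrac14.
$$
By Lemma 4, $\omega_y^{Y,D}(E)>0$ for every $y\in D$. Exchanging $X$ and $Y$ completes the proof. ∎

## 5. Singularity

Assume $\mathcal I(X,Y)=\infty$. For $d=2$ we construct a compact null set $K$ such that $D=\mathbb R^2\setminus K$ satisfies Theorem 1(b). This is enough. For $d>2$, choose $T$ by Lemma 6, construct $K$ for $TX$ and $TY$, and use the domain $T^{-1}(\mathbb R^2\setminus K)$. By (2.2), its measures $\omega$ project under $T$ to the planar ones.

From now on $d=2$. Let $\mathcal K$ be a compact set of positive definite matrices containing $\Sigma_X(r)$ and $\Sigma_Y(r)$ for all $r\le1$.

### 5.1 The Cantor set

Let $z_1,z_2,z_3$ be the vertices of an equilateral triangle of side one. Let $\lambda=2^{-M}$ with an integer $M\ge8$, and put $\Lambda=\log(1/\lambda)$. We will choose $M$ first and then an integer $n_0\ge1$. Define
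$$
K=\Big\{\sum_{n\ge n_0}\lambda^nz_{i_n}:\ i_n\in\{1,2,3\}\Big\}.
$$
This is a totally disconnected compact null set, and $D=\mathbb R^2\setminus K$ is connected.

A *cell of generation $n\ge n_0$* is obtained by fixing $i_{n_0},\dots,i_{n-1}$. Such a cell $J$ has diameter at most $2\lambda^n$. It has children $J_1,J_2,J_3$, whose convex hulls are at distance at least $\lambda^n/2$ from one another. Its ancestors are $J=J^{(0)}\subset J^{(1)}\subset\dots\subset J^{(n-n_0)}=K$. Sums over $l$ below run over these ancestors.

Let $\rho_J$ be the probability measure on $J$ that splits mass equally at each generation. With $2\gamma=(\log3)/\Lambda$,
$$
\rho_J(B(y,s))\le C(s/\lambda^n)^{2\gamma}.\tag{5.1}
$$
Thus $\rho_J$ has a continuous logarithmic potential and belongs to $H^{-1}(\mathbb R^2)$.

For a cell $J$ of generation $n$, indices $i\ne j$ and a positive definite matrix $S$, put
$$
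\sigma=\rho_{J_i}-\rho_{J_j},\qquad\ell_S(x)=-\tfrac12\log(x\cdot S^{-1}x),\qquad F_S=\ell_S*\sigma.
$$
Since $\sigma$ has total mass zero, $F_S$ is bounded and continuous, and depends on $S$ only through $[S]$.

### 5.2 The capacitary measures

For $Z\in\{X,Y\}$ define a measure on $K$ by
$$m_Z(E)=\int_{\mathbb R^2}\mathbb E_x[e^{-\tau};Z_\tau\in E]\,dx.$$
It is finite, because the strong Markov property gives
$$\mathbb E_xe^{-\tau}\le C\,\mathbb E_x\int_0^\infty e^{-t}\mathbf 1_{K+B(0,1)}(Z_t)\,dt,$$
and the right side is integrable in $x$. By (2.2) and Lemma 4, $m_Z$ has the same null sets as each $\omega_x^{Z,D}$. So we must show that $m_X$ and $m_Y$ are nonzero and mutually singular.

**Lemma 10.** *We have $m_Z\ne0$. There is a summable sequence $(\beta_n)$, depending on $X,Y,\lambda$ but not on $n_0$, such that for every cell $J$ of generation $n$, all $i\ne j$, and $S=\Sigma_Z(\lambda^n)$,*
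$$
\Big|\int F_S\,dm_Z\Big|\le\beta_n\sum_l\lambda^{l/2}m_Z(J^{(l)}).
$$

*Proof.* Constants in this proof may depend on $X,Y,\lambda$. Write $m=m_Z$ and $L=L_Z$.

**Step 1: the equilibrium identity.** Let $e(x)=\widehat{\mathbb E}_x[\exp(-\tau)]$, the expectation being for the dual process. By (2.5), $(1-L^*)e=0$ in $D$, and $e-f_0\in H_0^1(D)$ for every $f_0\in C_c^\infty$ equal to $1$ near $K$.

For $f\in C_c^\infty$ and $v=\mathbb E_\cdot[\exp(-\tau)f(Z_\tau)]\in L^1$, these facts and (2.5) give
$$
\langle e,(1-L)f\rangle=\langle e,(1-L)v\rangle=\langle f_0,(1-L)v\rangle=\int v\,(1-L^*)f_0.
$$
Take $f_0=\chi(\cdot/R)$ and let $R\to\infty$. The right side tends to $\int v=\int f\,dm$. Hence $(1-L^*)e=m$.

For any cell $J'$, the measure $\rho_{J'}\in H^{-1}$ annihilates $C_c^\infty(D)$, and hence $H_0^1(D)$. So $\langle e,\rho_{J'}\rangle=1$. It follows that $m\ne0$ and $\langle e,\sigma\rangle=0$. If $\Gamma_k$ is the kernel with Fourier transform $\chi(2^{-k}\xi)/(1+\psi(\xi))$, then
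$$
\int\Gamma_k*\sigma\,dm=\langle\Pi_ke,\sigma\rangle\longrightarrow0\qquad(k\to\infty).\tag{5.2}
$$

**Step 2: comparison with the logarithmic kernel.** Let $\psi^\circ$ be the exponent obtained by deleting the jumps with $|h|>1$, and let $q(\xi)=\xi\cdot S\xi$. For $k\ge1$, let $E_k$ have Fourier transform
$$
\big(\chi(2^{-k}\xi)-\chi(2^{1-k}\xi)\big)\Big(\frac1{\psi^\circ(\xi)}-\frac1{q(\xi)}\Big).
$$
The fundamental solution of $-S:D^2$ is $\ell_S/(2\pi\sqrt{\det S})$. Therefore
$$
\Gamma_k=\frac{\Pi_k\ell_S}{2\pi\sqrt{\det S}}+\sum_{p=1}^kE_p+B_k,\qquad\text{with }\sup_k\|\nabla B_k\|_\infty\le C.
$$
For the bound on $B_k$, note that $\Gamma_0$ and $\Pi_0\ell_S$ have bounded gradients. The rest of $B_k$ has a symbol supported in $|\xi|\ge1$ and bounded by $C|(1+\psi)^{-1}-(\psi^\circ)^{-1}|\le C|\xi|^{-4}$. Its gradient is bounded because $|\xi|^{-3}$ is integrable at infinity in the plane.

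It follows that $|B_k*\sigma|\le C\lambda^n$. Also $\Pi_kF_S\to F_S$ boundedly. So (5.2) gives
$$
\Big|\int F_S\,dm\Big|\le C\int\Big(\lambda^n+\sum_{k\ge1}|E_k*\sigma|\Big)dm.\tag{5.3}
$$

**Step 3: the error kernels.** Put $N=Mn$, so that $\lambda^n=2^{-N}$. Let $s_k$ be the sum of the $\eta_p$ with $p$ between $k$ and $N$, inclusive.

On the annulus $\frac12\le|\xi|\le2$, the function
$$
\xi\mapsto1-e^{ih\cdot\xi}+ih\cdot\xi-\tfrac12(h\cdot\xi)^2\mathbf 1_{|h|\le1}
$$
has $C^1$ norm at most $C\min(|h|^3,|h|)$. Apply this with $2^kh$ in place of $h$, integrate in $\nu$, and use (2.4). We find that $4^{-k}\psi^\circ(2^k\xi)-q(\xi)$ has $C^1$ norm at most $Cs_k$ on the annulus. Both $4^{-k}\psi^\circ(2^k\xi)$ and $q$ have bounded $C^1$ norm there, and real part at least $c>0$. One integration by parts in the Fourier integral gives
$$
|E_k(x)|+2^{-k}|\nabla E_k(x)|\le\frac{Cs_k}{1+2^k|x|}.\tag{5.4}
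$$

For $y\in K$, let $l$ be the least index with $y\in J^{(l)}$. If $l\ge1$, the distance from $y$ to the convex hull of $J$ is at least $\lambda^{n-l}/2$. We estimate $|E_k*\sigma(y)|$ from (5.4) in three cases.

- If $k\le N$, the gradient bound and $\sigma(K)=0$ give $Cs_k\min(2^{k-N},\lambda^l)$.
- If $k>N$ and $l\ge1$, the size bound gives $Cs_k2^{N-k}\lambda^l$.
- If $k>N$ and $l=0$, split the integral at distance $\lambda^n2^{-(k-N)/2}$ from $y$ and use (5.1). This gives $Cs_k2^{-\gamma(k-N)}$.

Since $\gamma\le\frac12$, in all cases $|E_k*\sigma(y)|\le Cs_k2^{-\gamma|k-N|}\lambda^{l/2}$. Also $\lambda^n\le\lambda^{n/2}\lambda^{l/2}$. So (5.3) proves the lemma with
$$
\beta_n=C\Big(\lambda^{n/2}+\sum_p\eta_p2^{-\gamma|p-Mn|}\Big),
$$
which is summable by (2.4). ∎

Once $\lambda$ is fixed, we choose $n_0$ so that $\beta_n\le1$ for all $n\ge n_0$.

### 5.3 Two elementary lemmas

From here on, $c$, $C$ and the implied constants depend only on $\mathcal K$. Constants written $C_\lambda$ may also depend on $\lambda$.

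**Lemma 11.** *Let $J$ have generation $n$. For $S,S'\in\mathcal K$ put $\kappa=|[S]-[S']|$ and $G=F_S-F_{S'}$.*

1. *On $J$, we have $F_S=\frac32\Lambda(\mathbf 1_{J_i}-\mathbf 1_{J_j})+O(1)$ and $|G|\le C\kappa$.*
2. *If $R\subset J$ is a cell of generation $n+t$ with $t\ge1$, then $\operatorname{osc}_RF_S\le C3^{-t}$ and $\operatorname{osc}_RG\le C\kappa3^{-t}$.*
3. *On $J^{(l)}\setminus J^{(l-1)}$, $l\ge1$, we have $|F_S|\le C\lambda^l$ and $|G|\le C\kappa\lambda^l$. A cell $R$ of generation $n-l+t$ in this set satisfies $\operatorname{osc}_RF_S\le C\lambda^{l+t}$.*
4. *For some choice of $i\ne j$, we have $|\int G\,d\rho_J|\ge(c-C\lambda)\kappa$.*

*Proof.* We have $G=W*\sigma$, where $W=\ell_{[S]}-\ell_{[S']}$ is even and homogeneous of degree zero. Moreover
$$
|\nabla\ell_S(x)|\le C/|x|,\qquad|D^2\ell_S(x)|\le C/|x|^2,\qquad|W(x)|+|x||\nabla W(x)|\le C\kappa.
$$
These bounds and $\sigma(K)=0$ prove (3) and the bound on $G$ in (1).

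For distinct $x,y\in K$, let $n(x,y)$ be the generation of the smallest cell containing both. Then $\ell_S(x-y)=\Lambda\,n(x,y)+O(1)$. If $R$ has generation $p$ and $y\in R$, then $\int n(x,y)\,\rho_R(dx)=p+\sum_{s\ge1}3^{-s}$. So
$$
\ell_S*\rho_R(y)=\Lambda(p+\tfrac12)+O(1)\qquad(y\in R).\tag{5.5}
$$
On $J\setminus J_i$ we have $\ell_S*\rho_{J_i}=\Lambda n+O(1)$. Together these prove (1).

For (2), take $y,y'\in R$. For $0\le s<t$, the points $x$ with $n(x,y)=n+s$ have $|\sigma|$ measure at most $C3^{-s}$. For these points, $|\ell_S(y-x)-\ell_S(y'-x)|\le C\lambda^{t-s}$. The sum over $s$ is $O(3^{-t})$. By (5.5), the points $x\in R$ also contribute $O(3^{-t})$ to $F_S(y)-F_S(y')$. The argument for $G$ is the same, with $|W|\le C\kappa$ in place of (5.5).

For (4), let $k$ be the third index and write $\rho_J=\frac13(\rho_{J_1}+\rho_{J_2}+\rho_{J_3})$. The self-interactions of $J_i$ and $J_j$ cancel, because these cells are translates of each other. Their mutual interactions cancel, because $W$ is even. Thus
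$$
\int G\,d\rho_J=\tfrac13\big(W(z_i-z_k)-W(z_j-z_k)\big)+O(\kappa\lambda).
$$
A quadratic form in the plane depends linearly and bijectively on its values on the three sides of the triangle. Hence $[S]$ is a smooth function of the differences between the three values of $\ell_S$ on the sides. This function is Lipschitz on compact sets. So $|W(z_i-z_k)-W(z_j-z_k)|\ge c\kappa$ for some choice of indices. ∎

If a finite measure $m$ on $K$ charges every cell, write $m_J=m|_J/m(J)$. For two such measures $m,m'$ put
$$
\mathsf d(R)=\sum_{i=1}^3|m_R(R_i)-m'_R(R_i)|.
$$

**Lemma 12.** *For continuous $F$ on a cell $J$,*
$$
\Big|\int F\,d(m_J-m'_J)\Big|\le\sum_{R\subset J}m_J(R)\,\mathsf d(R)\operatorname{osc}_RF,
$$
*where the sum runs over all subcells, including $J$.*

*Proof.* Let $I_t=\sum_Rm_J(R)\int F\,dm'_R$, summed over the cells $t$ generations below $J$. Then $I_0=\int F\,dm'_J$, and $I_t\to\int F\,dm_J$. A cell $R$ contributes
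$$m_J(R)\sum_i\big(m_R(R_i)-m'_R(R_i)\big)\int F\,dm'_{R_i}$$
to $I_{t+1}-I_t$. The coefficients in this sum add up to zero, which gives the bound. ∎

### 5.4 Proof of Theorem 1(b)

Write $m=m_X$ and $m'=m_Y$.

**Step 1: both measures split almost evenly.** We claim that for small $\lambda$, every cell has positive measure and
$$
|m_J(J_i)-\tfrac13|\le C/\Lambda\le\tfrac1{12},\tag{5.6}
$$
and likewise for $m'$.

We use induction from $J=K$, where $m(K)>0$. If (5.6) holds for the strict ancestors of $J$, then $m(J^{(l)})\le4^lm(J)$. Lemma 10 and parts (1) and (3) of Lemma 11 give
$$
\tfrac32\Lambda\,|m(J_i)-m(J_j)|\le Cm(J)\Big(1+\sum_l(4\lambda)^l+\beta_n\sum_l(4\sqrt\lambda)^l\Big)\le Cm(J).
$$
This proves (5.6) for $J$ when $\Lambda$ is large.

**Step 2: the covariances force the splittings to differ.** Let $J$ have generation $n$. Put
$$S=\Sigma_X(\lambda^n),\qquad S'=\Sigma_Y(\lambda^n),\qquad\kappa_n=|[S]-[S']|,$$
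and choose $i,j$ by Lemma 11(4). Apply Lemma 12 to the pair $m,\rho_K$. With (5.6) and Lemma 11(1)–(3), this gives
$$
\frac1{m(J)}\int G\,dm=\int G\,d\rho_J+O(\kappa_n/\Lambda).
$$
We now fix $\lambda$ so small that (5.6) holds and this quantity has absolute value at least $c\kappa_n$.

By Lemma 10, both $\int F_S\,dm/m(J)$ and $\int F_{S'}\,dm'/m'(J)$ are $O(\beta_n)$. Therefore
$$
c\kappa_n\le C\beta_n+\Big|\int F_{S'}\,d\Big(\frac m{m(J)}-\frac{m'}{m'(J)}\Big)\Big|.\tag{5.7}
$$

With $\mathsf d$ defined for the pair $m,m'$, set
$$
\mathsf D(J)=\sum_{t\ge0}3^{-t}\sum_Rm_J(R)\,\mathsf d(R),
$$
where the inner sum runs over the cells $t$ generations below $J$. Note that $\mathsf D(J)\ge\mathsf d(J)$.

On $K$ write $F_{S'}=\sum_lF^l$, where $F^0=F_{S'}\mathbf 1_J$ and $F^l=F_{S'}\mathbf 1_{J^{(l)}\setminus J^{(l-1)}}$ for $l\ge1$. By Lemma 11, $|F^l|\le C_\lambda\lambda^l$. Its oscillation on a cell $t$ generations below $J^{(l)}$ is at most $C_\lambda\lambda^l3^{-t}$. So Lemma 12 gives
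$$
\Big|\int F^l\,d(m_{J^{(l)}}-m'_{J^{(l)}})\Big|\le C_\lambda\lambda^l\,\mathsf D(J^{(l)}).
$$
By (5.6), the ratios $u_l=m(J^{(l)})/m(J)$ and $u'_l=m'(J^{(l)})/m'(J)$ satisfy
$$
u_l\le4^l,\qquad|u_l-u'_l|\le4^{l+1}\sum_{s=1}^l\mathsf d(J^{(s)}).
$$
The contribution of $F^l$ to the integral in (5.7) is $u_l\int F^l\,dm_{J^{(l)}}-u'_l\int F^l\,dm'_{J^{(l)}}$. Summing over $l$, we obtain for every cell $J$ of generation $n$
$$
\kappa_n\le C_\lambda\Big(\beta_n+\sum_l(4\lambda)^l\,\mathsf D(J^{(l)})\Big).\tag{5.8}
$$

**Step 3: Hellinger sums.** Put $h(J)=\sqrt{m(J)m'(J)}$, and let $\mathcal H_n$ be the sum of $h(J)$ over the cells of generation $n$. For every cell $R$, the Cauchy–Schwarz inequality gives
$$
h(R)-\sum_ih(R_i)=\frac{h(R)}2\sum_i\Big(\sqrt{m_R(R_i)}-\sqrt{m'_R(R_i)}\Big)^2\ge\frac18h(R)\,\mathsf d(R)^2.
$$
So $\mathcal H_n$ is nonincreasing, and $\sum_Rh(R)\mathsf d(R)^2<\infty$ by telescoping.

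If $R$ lies $t$ generations below $J$, then $m'_J(R)\ge4^{-t}$. Hence $h(J)m_J(R)\le2^th(R)$. By the Cauchy–Schwarz inequality,
$$
\sum_Jh(J)\,\mathsf D(J)^2\le\frac32\sum_{t\ge0}\Big(\frac23\Big)^t\sum_Rh(R)\,\mathsf d(R)^2<\infty.
$$
Square (5.8), multiply by $h(J)$, and sum over all cells. Since $\sum_{J:J^{(l)}=R}h(J)\le h(R)$ for each $l$ and $R$, we get
$$
\sum_{n\ge n_0}\mathcal H_n\kappa_n^2\le C_\lambda\Big(\mathcal H_{n_0}\sum_n\beta_n^2+\sum_Rh(R)\,\mathsf D(R)^2\Big)<\infty.
$$

On the other hand, $[\Sigma_X]-[\Sigma_Y]$ has bounded variation on $(0,1]$. So $\mathcal I(X,Y)=\infty$ implies $\sum_n\kappa_n^2=\infty$. Since $\mathcal H_n$ is nonincreasing, it follows that $\mathcal H_n\to0$.

Finally, $(m\wedge m')(K)\le\mathcal H_n$ for every $n$. Thus $m$ and $m'$ are mutually singular, which proves Theorem 1(b). ∎

## References

[B] J. Bourgain, On the Hausdorff dimension of harmonic measure in higher dimension, *Invent. Math.* 87 (1987).

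[CFR] R. Colombo, X. Fernández-Real and X. Ros-Oton, The fractional Laplacian in Lipschitz domains: Dahlberg's Theorem and $L^2$-solvability, arXiv:2607.14909.

[CKSV] Z.-Q. Chen, P. Kim, R. Song and Z. Vondraček, Sharp Green function estimates for $\Delta+\Delta^{\alpha/2}$ in $C^{1,1}$ open sets and their applications, *Illinois J. Math.* 54 (2010), 981–1024.

[CW] Z.-Q. Chen and J.-M. Wang, Boundary Harnack principle for non-local operators on metric measure spaces, arXiv:2312.02455.

[D] B. Dahlberg, Estimates of harmonic measure, *Arch. Rational Mech. Anal.* 65 (1977), 275–288.

[FJK] E. Fabes, D. Jerison and C. Kenig, Necessary and sufficient conditions for absolute continuity of elliptic-harmonic measure, *Ann. of Math.* 119 (1984).

[JW] P. Jones and T. Wolff, Hausdorff dimension of harmonic measures in the plane, *Acta Math.* 161 (1988).

[K] S. Kakutani, On equivalence of infinite product measures, *Ann. of Math.* 49 (1948).

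[LZ] J. Liang and C. Zhang, Boundary Harnack principle for a mixed order elliptic equation in a Lipschitz epigraph, arXiv:2612.12585.

[M] N. Makarov, On the distortion of boundary sets under conformal mappings, *Proc. London Math. Soc.* 51 (1985).

[Ø] B. Øksendal, Brownian motion and sets of harmonic measure zero, *Pacific J. Math.* 95 (1981), 179–192.

[P] H. Park, Fatou's theorem for subordinate Brownian motions with Gaussian components on $C^{1,1}$ open sets, arXiv:1512.07868.

[W] J.-M. Wang, Dirichlet heat kernel estimates for isotropic Lévy processes with Gaussian components in Lipschitz open sets, arXiv:2503.12128.
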